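# The spectrum of universal conductance fluctuations is continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetoconductance of a thin wire has been reported to have an almost discrete Fourier spectrum, while the diagrammatic theory, valid at large conductance, gives a continuous one. We settle the question without perturbation theory for the white-noise model of an $N$-channel wire in a uniform field (unitary class). For any channel number, length and disorder strength, the spectrum of a single sample has no discrete component with probability one. For an isotropic wire the correlation function is a Laplace transform in the squared field increment. The spectrum therefore decreases strictly with frequency and has no peaks of any width, from the ballistic to the localized regime. The large-field asymptotics of the correlation function is found exactly. A Fourier transform over a finite field range nevertheless breaks into lines, with universal statistics fixed by the smoothing function. For the function applied to the Washburn–Webb data their mean spacing is $2.6\ \mathrm{T}^{-1}$, close to the reported lowest frequency.

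## 1. Introduction

At low temperature the conductance of a thin disordered wire varies aperiodically with the magnetic field $B$. The variations are of order $e^2/h$ and are reproducible for a given sample [1–4]. Two descriptions of their Fourier spectrum have been proposed.

In the diagrammatic theory [1–3] correlations decay beyond a certain field increment, and the spectrum is continuous. Suslov [5, 6] argued instead, by analogy with the oscillating resistance moments of a one-dimensional chain, that the pattern is a sum of incommensurate harmonics. His analysis of the Washburn–Webb experiment [4] gave 17 lines and a continuous background of only 10–15% of their intensity. He noted that a comb of lines with random phases imitates white noise, so the diagrammatic results need not exclude it. He later discussed a broadening of the lines [7].

To decide the question one needs the field dependence of a single sample beyond perturbation theory. Equality of field and ensemble averages has been established diagrammatically for metals [8] and for random-matrix Hamiltonians [9], and has been disputed for insulators [10]. The Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [11, 12] covers all lengths, but only at one value of the field. Frahm and Müller-Groeling [13] singled out the two-field correlation function as an unsolved problem of that approach. Brownian-motion models of parametric correlations [14] postulate the evolution in the field and do not derive it.

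Below we use the fact that a uniform field acts on the scattering amplitudes as a measure-preserving transformation (Sec. 2). This excludes discrete lines in almost every sample (Sec. 3). For the isotropic wire we obtain an exact representation of the two-field correlation function, which also excludes broadened lines (Sec. 4) and gives its large-field asymptotics (Sec. 5). We then show why lines still appear when a finite trace is processed (Sec. 6) and compare their spacing with [6] (Sec. 7).

## 2. A wire in a uniform field

Let the wire occupy $0\le x\le L$ and carry $N$ right-moving and $N$ left-moving channels, labelled by $\alpha=1,\dots,2N$. Its transfer matrix obeys

$$
\frac{dM}{dx}=i\,[\,BY+\Sigma V(x)\,]\,M,\qquad M(0)=1. \tag{1}
$$

Here $\Sigma=\mathrm{diag}(1_N,-1_N)$ and $Y=\mathrm{diag}(y_1,\dots,y_{2N})$, where $y_\alpha$ is the transverse position of channel $\alpha$. We set $e/\hbar=1$.

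The matrix $V(x)$ is a Hermitian Gaussian white noise, understood in the Stratonovich sense. Its elements with $\alpha<\beta$ are independent circular complex noises of arbitrary intensities. The diagonal elements are real noises independent of them.

This is the usual weak-disorder description of a wire with broken time-reversal symmetry [11, 12]. Equations of this type are derived from Anderson strips in [15]. The field enters through the shift of each channel momentum by $By_\alpha$, in the gauge with the vector potential along the wire. In this gauge the clean wire is translation invariant. The parabolic potential that limits the length in [6] belongs to another gauge and does not confine the electron.

The dimensionless conductance is

$$
g=\mathrm{Tr}\,(M_{11}M_{11}^\dagger)^{-1}, \tag{2}
$$

where $M_{11}$ is the upper left $N\times N$ block of $M(L)$. Current conservation gives $M_{11}M_{11}^\dagger\ge1$, so $0<g\le N$. The value of $g$ does not change if $M$ is multiplied on either side by an element of the block-diagonal group $K=U(N)\times U(N)$.

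The substitution $M=e^{iBYx}\tilde M$ therefore removes the field from (1) at the cost of rotating the noise:

$$
g(B)=\Phi[V^B],\qquad V^B_{\alpha\beta}(x)=e^{-iBc_{\alpha\beta}x}\,V_{\alpha\beta}(x),\qquad c_{\alpha\beta}=y_\alpha-y_\beta. \tag{3}
$$

The functional $\Phi$ does not depend on $B$. Since $V^B$ has the same distribution as $V$, the process $g(B)$ is stationary.

Call an amplitude *active* if $c_{\alpha\beta}\ne0$ and *passive* otherwise. In Secs. 3 and 6 the passive amplitudes are held fixed, and $\langle\dots\rangle$ is the average over the active ones.

If all $y_\alpha$ are different, only the diagonal elements are passive. A further diagonal substitution removes them. It multiplies the other elements by $B$-independent phases, which leaves their distribution unchanged. In this case $\langle\dots\rangle$ is the ordinary ensemble average.

## 3. Absence of discrete lines

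Put $f(B)=g(B)-\langle g\rangle$ and $C(B)=\langle f(0)f(B)\rangle$.

*For any $N$, $L$, $Y$ and any noise intensities there is an integrable function $S(\omega)\ge0$ such that*

$$
C(B)=\int S(\omega)\,e^{i\omega B}\,d\omega. \tag{4}
$$

*Moreover, with probability one,*

$$
\lim_{D\to\infty}\frac1D\int_0^D f(B')f(B'+B)\,dB'=C(B), \tag{5}
$$

$$
\lim_{D\to\infty}\ \sup_\omega\left|\frac1D\int_0^D f(B)\,e^{i\omega B}\,dB\right|=0. \tag{6}
$$

A harmonic of amplitude $A$ would contribute $|A|/2$ to (6). All harmonics are thus excluded, including those whose frequencies depend on the sample.

The proof adapts a classical argument for Gaussian dynamical systems [16]. Continue each active noise independently to the whole $x$ axis, and let $\xi_{\alpha\beta}(q)$ be its Fourier transform. This is again a circular white noise, and the rotation (3) becomes a translation:

$$
\xi_{\alpha\beta}(q)\ \to\ \xi_{\alpha\beta}(q+c_{\alpha\beta}B). \tag{7}
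$$

Let $f_n(B)$ be the conditional average of $f(B)$, given the translated noises (7) on $|q|\le q_n$. By martingale convergence we can choose $q_n$ so that $\langle(f-f_n)^2\rangle\le2^{-n}$. The process $f_n$ is stationary, centred and bounded by $N$. Its values on two sets of fields are *independent* when the sets are separated by more than $2q_n/\min|c_{\alpha\beta}|$, with the minimum taken over active pairs.

The correlation function of $f_n$ therefore has bounded support, and $f_n$ has a continuous spectral density $S_n$. Take a set of frequencies of zero length. The spectral projection on this set annihilates $f_n$, so the projection of $f$ has mean square at most $2^{-n}$ for every $n$. It must vanish, which proves (4). In particular, $C(B)\to0$ as $B\to\infty$.

The same approximation applies to every square-integrable functional of the noise. Hence the translation (7) is mixing, and (5) follows from Birkhoff's ergodic theorem.

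For (6) we use the averaging device behind the uniform Wiener–Wintner theorem [17]. Shifting the integration variable by $h\in[0,H]$ changes the normalized integral by at most $2NH/D$. Averaging over $h$ bounds its modulus by

$$
\frac1D\int_0^D\left|\frac1H\int_0^H f(B+h)\,e^{i\omega h}\,dh\right|dB+\frac{2NH}{D}.
$$

Apply the Cauchy–Schwarz inequality, expand the square, and bound the factor $e^{i\omega(h-h')}$ by one. Equation (5) and dominated convergence then give

$$
\limsup_{D\to\infty}\,\sup_\omega\left|\frac1D\int_0^D f\,e^{i\omega B}dB\right|^2\le\frac1{H^2}\int_0^H\!\!\int_0^H|C(h-h')|\,dh\,dh'. \tag{8}
$$

The right side tends to zero as $H\to\infty$, and (6) follows.

The results hold equally for $\ln g$ and for any other square-integrable function of the transmission eigenvalues. Such a function can be approximated by bounded ones. By the ergodic theorem, the resulting error in (6) is at most the mean absolute error of the approximation.

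## 4. Shape of the spectrum

A continuous spectrum could still consist of narrow peaks. We now rule this out for the isotropic wire that underlies the DMPK theory. Let $N\ge2$ and

$$
V=\begin{pmatrix}H_+&Z\\ Z^\dagger&-H_-\end{pmatrix},\qquad Y=\begin{pmatrix}Y_+&0\\0&Y_-\end{pmatrix}\neq0,\qquad \mathrm{Tr}\,Y_\pm=0. \tag{9}
$$

The last condition says that right- and left-movers have the same mean transverse position, which we take as the origin.

The elements of $Z$ have intensity $1/Nl$, where $l$ is the backscattering mean free path. The independent Hermitian noises $H_\pm$ are unitarily invariant, with elements of intensity $1/Nl_f$. Isotropy means complete mixing of the channels between backscattering events, that is, $l_f\to0$. We measure the field increment by

$$
b=B\left(l_fL\,\mathrm{Tr}\,Y^2/N\right)^{1/2}. \tag{10}
$$

In Secs. 4 and 5 the average is over all amplitudes, and $\omega$ is conjugate to $b$.

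*For every $N\ge2$ and every $L/l$, in the limit $l_f\to0$ at fixed $b$,*

$$
C(b)=\int e^{-\lambda b^2}\mu(d\lambda),\qquad S(\omega)=\int\frac{e^{-\omega^2/4\lambda}}{\sqrt{4\pi\lambda}}\,\mu(d\lambda), \tag{11}
$$

*where $\mu$ is a positive measure on $\lambda>0$ with total mass $\mathrm{var}\,g$.*

To derive this, separate the forward scattering by writing $M=U_B\hat M$, where

$$
\frac{dU_B}{dx}=i\,[\,\mathrm{diag}(H_+,H_-)+BY\,]\,U_B,\qquad U_B(0)=1,\qquad U_B(x)\in K. \tag{12}
$$

Regard $Z$, suitably normalized, as a real unit white noise $z(x)$ with $2N^2$ components. The map $Z\to U_+ZU_-^{-1}$ defines an orthogonal representation $\pi$ of $K$. The matrix $\hat M$ obeys (1) with $H_\pm=0$, $B=0$ and the noise $\pi(U_B(x))^{-1}z(x)$. For given $H_\pm$ this is again a unit white noise.

Let $\Phi_0[z]$ be the conductance in the absence of forward scattering and field. It has a Wiener–Itô expansion [18], convergent in mean square:

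$$
\Phi_0[z]=\langle g\rangle+\sum_{k\ge1}\ \int\limits_{0<x_1<\dots<x_k<L}\!\!\varphi_k(x_1,\dots,x_k)\cdot z(x_1)\otimes\dots\otimes z(x_k)\,d^kx. \tag{13}
$$

The kernels satisfy $\sum_k\int|\varphi_k|^2=\mathrm{var}\,g$ and depend on neither $B$ nor $l_f$.

Rotating the noise rotates the kernels by $\Pi_B=\pi(U_B(x_1))\otimes\dots\otimes\pi(U_B(x_k))$. Averaging first over $z$, we obtain

$$
C=\sum_k\int\varphi_k\cdot\langle\Pi_0^\dagger\Pi_B\rangle\,\varphi_k\ d^kx. \tag{14}
$$

For any representation of $K$ define the nonnegative operator

$$
\Lambda=\frac{N}{N^2-1}\ \frac{\mathcal C_+\,\mathrm{Tr}\,Y_+^2+\mathcal C_-\,\mathrm{Tr}\,Y_-^2}{\mathrm{Tr}\,Y^2}. \tag{15}
$$

Here $\mathcal C_\pm$ are the quadratic Casimir operators of the two $SU(N)$ subgroups, normalized to $(N^2-1)/N$ in the fundamental representation. Thus $\Lambda=1$ in the representation $\pi$.

Let $\Lambda_j$ be the operator (15) for the joint action of $K$ on the tensor factors $j,\dots,k$. Appendix 1 shows that these operators commute and that $\langle\Pi_0^\dagger\Pi_B\rangle\to\exp(-b^2\mathcal H_k)$, where

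$$
\mathcal H_k=\sum_{j=1}^k\frac{x_j-x_{j-1}}{L}\,\Lambda_j,\qquad x_0=0. \tag{16}
$$

The integrand in (14) is bounded by $|\varphi_k|^2$, so the limit can be taken under the sum and the integral:

$$
C(b)=\sum_k\int\varphi_k\cdot e^{-b^2\mathcal H_k}\,\varphi_k\ d^kx. \tag{17}
$$

Each $\mathcal H_k$ is Hermitian. Since $\Lambda_k=1$, it obeys $\mathcal H_k\ge(x_k-x_{k-1})/L>0$. Expanding $\varphi_k$ in the eigenvectors of $\mathcal H_k$ gives the first formula (11), with no weight at $\lambda=0$. The second is its Fourier transform.

By Lévy's continuity theorem, the spectra at finite $l_f$ converge weakly to this $S(\omega)$. If the $y_\alpha$ are distinct, they are the spectra of almost every single sample. The derivation holds unchanged for any square-integrable function of the transmission eigenvalues, such as $\ln g$.

Equation (11) has the following consequences at all lengths.

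- The function $C(b)$ is positive and decreases strictly with $|b|$. It has none of the revivals that a comb of lines would produce.
- The function $S(\omega)$ is positive and decreases strictly with $|\omega|$. It is completely monotone in $\omega^2$, and its only maximum is at $\omega=0$.
- Maximizing the Gaussian over $\lambda$ gives $S(\omega)\le\mathrm{var}\,g/(\sqrt{2\pi e}\,|\omega|)$. A band $\omega_0<|\omega|<\omega_0+\delta$ thus holds less than the fraction $\delta/2\omega_0$ of the variance.

The diagrammatic result for a metallic wire [3] is proportional to $\sum_{m\ge1}(m^2+b^2/b_0^2)^{-2}$, with a constant $b_0$. It has the form (11), which is now seen to survive to all orders in $1/g$ and in the localized regime.

## 5. Large fields and low frequencies

At large $b$, the series (17) is dominated by a single pair of nearby backscattering events. The corresponding kernel can be calculated exactly (Appendix 2), with the result

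$$
\lim_{b\to\infty}b^2\,C(b)=A,\qquad A=\frac{2}{N^2}\left(L\,\frac{\partial\langle g\rangle}{\partial L}\right)^2. \tag{18}
$$

The mean conductance is known for all $N$ and $L$ [19], so this asymptotics is explicit throughout the crossover to localization.

By (18), $C(b)$ is integrable and $S(0)$ is finite. Write $S(0)-S(\omega)=(2\pi)^{-1}\int(1-\cos\omega b)\,C(b)\,db$ and rescale $b$ by $|\omega|$. Dominated convergence gives

$$
S(\omega)=S(0)-\tfrac12A\,|\omega|+o(\omega). \tag{19}
$$

The white-noise plateau therefore exists at every length and carries a cusp. In a thick metallic wire $A\approx2(l/L)^2$ is small, and the cusp is absent from the diffusion approximation.

As a check, consider a short wire, where $g\approx N-\mathrm{Tr}\,\bar Z\bar Z^\dagger$ with $\bar Z=\int Z\,dx$. Only $k=2$ contributes to (17), and

$$
C(b)\approx2(L/l)^2\,\big(e^{-b^2}-1+b^2\big)/b^4 .
$$

This agrees with (18) for $\langle g\rangle\approx N(1-L/l)$.

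## 6. Why does a measured spectrum show lines?

Return to the general model of Sec. 2. A measured trace is multiplied by a smoothing function $w(B/D)$ before it is transformed. Let $w$ have bounded variation and bounded support, and examine the result near a frequency $\omega$, on the scale of the resolution:

$$
F_D(u)=D^{-1/2}\int f(B)\,w(B/D)\,e^{i(\omega+u/D)B}\,dB. \tag{20}
$$

*For almost every $\omega$, as $D\to\infty$, the function $F_D$ converges in distribution to*

$$
\sqrt{2\pi S(\omega)}\ \mathcal F(u),\qquad \mathcal F(u)=\int w(t)\,e^{iut}\,\zeta(t)\,dt, \tag{21}
$$

*where $\zeta$ is a unit circular complex white noise. The convergence includes two derivatives on bounded intervals. It holds jointly for several smoothing functions, with the same $\zeta$.*

Limit theorems of this kind are known for other classes of stationary processes [20]. Appendix 3 gives a direct proof for the wire. The distribution of $g$ need not be Gaussian, so the result also covers the localized regime.

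All properties of the wire enter (21) through one constant factor. The intensity $I=|\mathcal F|^2$ is exponentially distributed, as in a speckle pattern, and consists of separate peaks whose width is set by the resolution. Wherever $S(\omega)>0$, the statistics of these peaks depend on the smoothing function alone.

Let $w$ be real and even. Regard $w^2(B/D)$ as a distribution in $B$, with variance $\sigma^2$ and fourth moment $\kappa\sigma^4$. Counting the peaks is Rice's problem on the maxima of a noise envelope [21]. In the limit (21), their mean number per unit frequency is $\sigma\nu(\kappa)$, where (Appendix 4)

$$
\nu=\frac1\pi\int_0^\pi\frac{h^{3/2}\,d\theta}{\sqrt{h+a}},\qquad h=(a-1)\cos^2\theta+\sin^2\theta,\qquad a=\frac{1+\sqrt\kappa}{2}. \tag{22}
$$

For $\kappa=3$ this gives $\nu\approx0.40$, in agreement with Rice. The mean heights of the maxima and minima satisfy

$$
\langle I\rangle_{\max}-\langle I\rangle_{\min}=\langle I\rangle/2\nu. \tag{23}
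$$

For $\nu<1/2$, the mean drop from a peak to a trough exceeds the mean level of the spectrum. A featureless $S(\omega)$ then looks like a set of well-separated lines.

## 7. Comparison with the analysis of the experiment

The smoothing function of [6] is $w=[1+\cosh(B/\tau)]^{-1}$ with $\tau=0.8$ T, where $B$ is counted from the middle of the range. The normalized Fourier transform of $w^2$ is $(1+\tau^2u^2)\,\pi\tau u/\sinh(\pi\tau u)$. Expanding it in $u$ gives

$$
\sigma^2=\left(\frac{\pi^2}{3}-2\right)\tau^2,\qquad \kappa\sigma^4=\left(\frac{7\pi^4}{15}-4\pi^2\right)\tau^4 .
$$

Hence $\sigma=0.909$ T, $\kappa=3.59$ and $\nu=0.423$. The mean spacing of the apparent lines is

$$
1/\sigma\nu\approx2.6\ \mathrm{T}^{-1}. \tag{24}
$$

The cutoff of the data at $|B|=4$ T changes this value by about 1%.

The lowest harmonic is described in [6] as about four oscillations between 1 and 10 T, which corresponds to $2.8\ \mathrm{T}^{-1}$. In the theory of [6] the other frequencies are its multiples. Equation (24) gives nearly the same spacing without using any parameter of the sample. The comparison is only indicative, since the quoted frequency is approximate and (21) is a limit law.

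Several other observations of [6] also follow from (21).

- **Number of lines.** It grows in proportion to $\sigma$. Lines merge when the smoothing function is narrowed, and new ones appear when it is widened.
- **Phases.** They are uniformly distributed, because $\zeta$ is circular.
- **Stability.** The correlation coefficient of two transforms equals the normalized overlap of their smoothing functions. A moderate change of smoothing therefore leaves the lines nearly in place.
- **Growth exponents.** A harmonic with a small growth exponent produces a slope of the phase across its line. The phase of $\mathcal F$ has a nonzero slope at almost every maximum (Appendix 4), although nothing grows.

These observations therefore do not distinguish the two descriptions. A decisive test is to process two long non-overlapping field ranges separately. True harmonics would appear in both, whereas (21) gives independent sets of lines.

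## 8. Conclusion

In the model (1), the magnetoconductance of almost every sample has a purely continuous spectrum, and field averages equal disorder averages in the sense of Sec. 2. For the isotropic wire the spectrum is the monotone function (11) at all lengths and all $N\ge2$, with the exact asymptotics (18) and (19). The lines seen in a finite trace obey the universal law (21).

The model assumes broken time-reversal symmetry and channel momenta linear in the field, so it does not describe Landau quantization. Monotonicity is proved only in the isotropic limit, and $\mu$ is given by the convergent series (17), not in closed form. We have not reprocessed the data of [4], and so have not tested the clustering of spacings and exponents, or the shift oscillations, reported in [6].

## *Appendix 1.* The limit of strong channel mixing

Put $\gamma=1/Nl_f$. By (10), the ratio $B^2/\gamma$ is fixed as $\gamma\to\infty$. Let $T_r$ be a basis of Hermitian block-diagonal matrices with $\mathrm{Tr}\,T_rT_s=\delta_{rs}$. Let $\rho$ be a finite-dimensional unitary representation of $K$, and denote its generators by $\rho(T)$. Define

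$$
\Psi_t(X)=\big\langle\rho(U_0(t))^\dagger\,X\,\rho(U_B(t))\big\rangle .
$$

This map does not increase the operator norm. Itô's formula applied to (12) gives $\Psi_t=e^{t\mathcal G}$, where

$$
\mathcal GX=-\gamma\mathcal AX+iB\,X\rho(Y),\qquad \mathcal AX=\tfrac12\sum_r[\rho(T_r),[\rho(T_r),X]]. \tag{A.1}
$$

The map $\mathcal A$ is Hermitian for the trace scalar product, and its kernel consists of the operators commuting with $\rho$. The orthogonal projection $P$ on this kernel is the Haar average of $\rho(U)X\rho(U)^\dagger$. For $X$ in the kernel,

$$
\mathcal A\big(X\rho(Y)\big)=N\,X\rho(Y),\qquad P\big(X\rho(Y)^2\big)=\frac{\mathrm{Tr}\,Y^2}{N}\,X\Lambda. \tag{A.2}
$$

The first identity follows from $\sum_r[T_r,[T_r,Y]]=2NY$, which holds for traceless blocks. For the second, the Haar average of $UY_\pm U^\dagger\otimes UY_\pm U^\dagger$ equals $\mathrm{Tr}\,Y_\pm^2/(N^2-1)$ times $\sum T\otimes T$, summed over an orthonormal traceless basis of that block. The mixed terms average to zero.

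For such an $X$ put $X(t)=Xe^{-tb^2\Lambda/L}$ and introduce the corrected operator

$$
\tilde X(t)=X(t)+\frac{iB}{\gamma N}X(t)\rho(Y)+\frac1\gamma X_2(t).
$$

Here $X_2$ is orthogonal to the kernel and solves

$$
\mathcal AX_2=-\frac{B^2}{\gamma N}(1-P)\big(X(t)\rho(Y)^2\big).
$$

It does not depend on $\gamma$. In $\mathcal G\tilde X$ the terms of order $B$ cancel by (A.2), leaving

$$
\mathcal G\tilde X=-\frac{B^2}{\gamma N}P\big(X(t)\rho(Y)^2\big)+O(\gamma^{-1/2})=\frac{d\tilde X}{dt}+O(\gamma^{-1/2}).
$$

Since $\Psi_t$ is a contraction, integration over $t$ gives

$$
\Psi_t(X)=X\,e^{-tb^2\Lambda/L}+O(\gamma^{-1/2}). \tag{A.3}
$$

Now let $\rho_j$ act as $\pi$ on each of the tensor factors $j,\dots,k$ and trivially on the others. Write $U_B(x_j)=\Delta_j\cdots\Delta_1$, where $\Delta_i$ is the increment on $(x_{i-1},x_i)$. Then $\Pi_B=\rho_k(\Delta_k)\cdots\rho_1(\Delta_1)$. Increments on different intervals are independent, so

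$$
\langle\Pi_0^\dagger\Pi_B\rangle=\Psi^{(1)}_{x_1}\circ\Psi^{(2)}_{x_2-x_1}\circ\dots\circ\Psi^{(k)}_{x_k-x_{k-1}}(1), \tag{A.4}
$$

where $\Psi^{(j)}$ corresponds to $\rho_j$.

For $i\ge j$, the operator $\Lambda_i$ acts only on the factors $i,\dots,k$ and commutes with $\rho_i$. It therefore commutes with $\rho_j$ and with $\Lambda_j$. Thus (A.3) applies at each step of (A.4), starting from the innermost, and gives (16).

## *Appendix 2.* Asymptotics of the correlation function

The functional $\Phi_0$ is invariant under constant rotations of $z$ by $\pi(K)$, so every $\varphi_k$ is an invariant tensor. The rotation $z\to-z$ shows that the odd kernels vanish.

On invariant tensors $\Lambda_1=0$. Also $\Lambda_2=1$, because the generators on the factors $2,\dots,k$ act as minus those on the first factor. The term $k=2$ of (17) is therefore

$$
\int_{x<x'}|\varphi_2(x,x')|^2\,e^{-b^2(x'-x)/L}\,dx\,dx'. \tag{A.5}
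$$

For $k\ge4$ we have $L\mathcal H_k\ge(x_2-x_1)+(x_k-x_{k-1})$ on invariant tensors.

We use two standard properties of (13) [18]. The kernel $\varphi_m$ is the mean of the $m$-th functional derivative of $\Phi_0$. The mean square of that derivative is the sum over $k\ge m$ of $|\varphi_k|^2$, integrated over all positions of the other $k-m$ points.

Write the equation for $\hat M$ as $d\hat M/dx=\sum_eE_e\,z_e(x)\hat M$. A derivative with respect to $z_e(x)$ inserts the matrix $E_e$ at the point $x$. All derivatives of (2) with respect to the elements of $M_{11}$ are bounded, because $\|M_{11}^{-1}\|\le1$. All moments of the transfer matrix are finite.

Hence the functional derivatives of each order have uniformly bounded mean squares, and $\varphi_2$ is continuous up to the diagonal. Apply the bound for $m=4$ to the first two and the last two points. It shows that the terms $k\ge4$ contribute $O(b^{-4})$ in total. From (A.5),

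$$
\lim_{b\to\infty}b^2C(b)=L\int_0^L|\varphi_2(x,x)|^2\,dx. \tag{A.6}
$$

Let $M'$ and $M''$ be the independent transfer matrices of $(0,x)$ and $(x,L)$. Then

$$
\varphi_2(x,x)_{ee'}=\partial_s\partial_{s'}\big\langle g(M''e^{s'E_{e'}}e^{sE_e}M')\big\rangle\Big|_{s=s'=0}.
$$

The antisymmetric part corresponds to inserting $[E_e,E_{e'}]$, which is a generator of $K$. It vanishes because $g$ is invariant under $K$ and the law of $M''$ is invariant under conjugation by $K$.

The symmetric part is invariant under the irreducible representation $\pi$, so it is a multiple of $\delta_{ee'}$. Half of its trace is the rate of change of $\langle g\rangle$ when an independent slice is inserted at $x$. This rate is $\partial_L\langle g\rangle$. There are $2N^2$ components, so

$$
\varphi_2(x,x)_{ee'}=\frac{\delta_{ee'}}{N^2}\,\partial_L\langle g\rangle,\qquad|\varphi_2(x,x)|^2=\frac{2}{N^2}\,(\partial_L\langle g\rangle)^2 .
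$$

Substitution in (A.6) gives (18).

## *Appendix 3.* The Gaussian limit of the Fourier transform

Let $s_n$ be the spectral density of $f-f_n$, which exists by the argument of Sec. 3. Since $\sum_n\int s_n<\infty$, we have $s_n(\omega)\to0$ almost everywhere. Choose $\omega\ne0$ with this property which is also a Lebesgue point of $S$ and of every $s_n$.

For a complex $w$ of bounded variation and bounded support, denote (20) at $u=0$ by $F[w]$. The Fourier transform of $w$ obeys $|\hat w(u)|^2\le\mathrm{const}/(1+u^2)$. The theorem on approximate identities at Lebesgue points [22] gives

$$
\langle|F[w]|^2\rangle=\int S(\omega')\,D\,|\hat w(D(\omega-\omega'))|^2\,d\omega'\ \to\ 2\pi S(\omega)\int|w|^2dt. \tag{A.7}
$$

The same holds for $f-f_n$ with $s_n$, and for $f_n$ with $S_n$. The triangle inequality then gives $S_n(\omega)\to S(\omega)$.

Let $F_n[w]$ be the transform of $f_n$. A joint cumulant of $f_n(B_1),\dots,f_n(B_p)$ is bounded. It vanishes if the fields split into two groups separated by more than the dependence range of $f_n$. Hence the cumulants of $\mathrm{Re}\,F_n[w]$ of order $p\ge3$ are $O(D^{1-p/2})$. Also $\langle F_n[w]^2\rangle\to0$ by the Riemann–Lebesgue lemma, since $\omega\ne0$.

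Thus $\mathrm{Re}\,F_n[w]$ is asymptotically Gaussian with variance $\pi S_n(\omega)\int|w|^2$. The limiting mean square of $F-F_n$ is $2\pi s_n(\omega)\int|w|^2$, which tends to zero with $n$. So $\mathrm{Re}\,F[w]$ is asymptotically Gaussian with variance $\pi S(\omega)\int|w|^2$.

Any real linear combination of the real and imaginary parts of (20), for several values of $u$ and several smoothing functions, is again of the form $\mathrm{Re}\,F[w]$. All joint distributions therefore converge to those of (21).

The derivatives of (20) in $u$ correspond to the functions $(it)^jw(t)e^{iut}$. By the majorant used in (A.7), their mean squares are bounded uniformly for $D\ge1$ and bounded $u$. The Sobolev inequality with $j\le3$ gives tightness in $C^2$, which completes the proof.

## *Appendix 4.* Density and height of the lines

Choose units in which $\int w^2=\int t^2w^2=1$. For even $w$, the derivative $\mathcal F'$ is independent of $\mathcal F$ and $\mathcal F''$. Also $\mathcal F''+\mathcal F$ is independent of $\mathcal F$ and has mean square $s^2=\kappa-1$.

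Remove the common phase so that $\mathcal F=r>0$, with density $2re^{-r^2}$. Write $\mathcal F'=p+iq$ and $\mathrm{Re}\,\mathcal F''=-r+s\eta$. The variables $p,q,\eta$ are independent Gaussians of variance $1/2$, independent of $r$. Then $I'=2rp$, and at $p=0$

$$
I''=-2Q,\qquad Q=r^2-sr\eta-q^2 .
$$

The density of $I'$ is bounded. By Bulinskaya's lemma [23], the critical points of $I$ are almost surely nondegenerate. The convergence in Appendix 3 therefore carries over to the positions and number of the maxima.

With $Q_+=\max(Q,0)$, the Kac–Rice formula [21, 23] gives

$$
\nu=\frac{2}{\sqrt\pi}\int_0^\infty e^{-r^2}\,\mathsf E_{q,\eta}\,Q_+\,dr=\mathsf E\,Q_+ . \tag{A.8}
$$

In the last expression $r$ is also a Gaussian of variance $1/2$.

The form $Q$ has eigenvalues $a$, $1-a$ and $-1$. Using polar coordinates in the two negative directions, we can write $2Q=a\chi^2-h(\theta)\,t$. Here $\chi$ is standard normal, $t$ is exponential with mean 2, and $\theta$ is uniform. Integration over $t$ and $\chi$ gives

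$$
2\,\mathsf E_{t,\chi}\,Q_+=a-2h+2h\,(1+a/h)^{-1/2}.
$$

The angular mean of $2h$ equals $a$, and (22) follows.

The minima are counted with the weight $Q_+-Q$. Since $\mathsf E\,Q=0$, they have the same density $\nu$. The difference of the mean heights is $\mathsf E(r^2Q)/\nu=(3/4-1/4)/\nu$, which is (23). The slope of the phase at a maximum is $q/r$, and its distribution under the weight in (A.8) is continuous and symmetric.
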